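\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\def\zz{{\bf Z}}
\def\cc{{\bf C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Kotschick's invariant of $\zz^n$]{An Elementary Bound on Kotschick's
Invariant for Free Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(G)$ be the least value of $\chi(M)-\sigma(M)$ among closed oriented
4--manifolds $M$ with fundamental group $G$. Kirk and Livingston proved that
$p(\zz^n)/n^2\le\frac{13}{28}$ for infinitely many $n$. This paper gives a short
proof, by iterating one cut-and-paste operation, that
$p(\zz^n)/n^2\le\frac49<\frac{13}{28}$ for every $n\ge1$.
\end{abstract}

\maketitle

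\section{Introduction}

A closed oriented 4--manifold $M$ whose fundamental group needs many relations
tends to have a large Euler characteristic $\chi(M)$. This article concerns how
much of that Euler characteristic can be accounted for by the signature
$\sigma(M)$ when the group is free abelian.

Hausmann and Weinberger~\cite{hw} introduced the minimum $q(G)$ of $\chi(M)$ over
all such $M$ with $\pi_1(M)\cong G$, and Kotschick~\cite{ko} introduced the
minimum $p(G)$ of $\chi(M)-\sigma(M)$. Kirk and Livingston~\cite{kl1} computed
$q(\zz^n)$, which is asymptotic to $n^2/2$. They later showed that $p$ behaves
differently: $p(\zz^n)/n^2\le\frac{13}{28}$ for infinitely many $n$
\cite[Theorem 6.1]{kl2}. Their proof takes the symmetric square of a surface,
whose invariants come from~\cite{mc}, and assembles copies of it according to the
incidence of points and lines in a finite projective space. The constant arises
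from a limit in the dimension of that space and an optimization over the field.
We know of no other proof or later improvement.

\medskip
\noindent{\bf Summary of main results.}

We prove the following (Theorem~\ref{main}). Since $\frac49<\frac{13}{28}$, it
contains the theorem of Kirk and Livingston.

\medskip
\noindent{\bf Theorem.} {\em For every $n\ge1$, $p(\zz^n)/n^2\le\frac49$.}
\medskip

The examples are smooth, so the bound holds in both the smooth and topological
categories. The proof uses no symmetric products, finite geometry, or limits. Its
tools are van Kampen's theorem and the additivity of $\chi$ and $\sigma$.

The idea is as follows. By reversing orientation we may minimize $\chi+\sigma$
instead of $\chi-\sigma$. Imposing one relation by surgery raises this number by
$2$. In Section~\ref{secbasic} we use a genus two surface of positive
self-intersection to impose nine commutator relations at a total cost of $8$. The
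resulting manifold contains another such surface, so the operation can be
repeated. In Section~\ref{secbound} we repeat it to pass from $\zz^n$ to
$\zz^{n+9}$. The constant $\frac49$ reflects a cost of $\frac89$ for each of
roughly $n^2/2$ commutators.

The operation is built from a known one: the fiber sum, in the sense of
Gompf~\cite{go}, with the product of a genus two surface and a torus. Killing a
meridian with an exceptional sphere is also a standard device. Performed once on
the twice blown-up 4--torus, this sum gives the manifold with group $\zz^6$
described by Akhmedov, Baykur and Park~\cite[Section 3.4]{abp}, which underlies
the exotic manifolds of~\cite{ap,bk}. Identifying generators of different
summands by surgery is the method of~\cite{kl1,kl2}. What is added here is a way
to iterate the sum while controlling the subgroup carried by the surface, and the
induction that this permits.

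Section~\ref{secprob} lists some problems that remain open.

\section{Notation and Basic Results}\label{secbasic}

Unless they are pieces of a decomposition, 4--manifolds are smooth, closed,
connected and oriented. Elements and subgroups of a group keep their names in its
quotients. Put
$$P(M)=\chi(M)+\sigma(M).$$
Reversing orientation shows that $p(G)$ is the minimum of $P(M)$ over manifolds
with $\pi_1(M)\cong G$.

\subsection{Standard operations}

We have $P(S^4)=2$ and $P(T^4)=P(S^1\times S^3)=0$. We use the following familiar
facts.
\begin{enumerate}
\item $P(M\#N)=P(M)+P(N)-2$ and $\pi_1(M\#N)=\pi_1(M)*\pi_1(N)$.
\item Surgery on a circle kills its class in $\pi_1(M)$ and raises $P$ by $2$.
The circle can be chosen to miss any given surface.
\item Blowing up, that is, summing with $-\cc P^2$, changes neither $\pi_1$ nor
$P$. Blowing up a point of an embedded oriented surface lowers its
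self-intersection by $1$, and the exceptional sphere meets the new surface
transversally in one point.
\item If $M$ is the union of two compact pieces along their common boundary, then
$\sigma(M)$ is the sum of their signatures (Novikov additivity).
\end{enumerate}

\subsection{Surfaces of positive self-intersection}

\begin{definition}
A subgroup $H\subset\pi_1(M)$ is {\em admissible} if it is abelian and is the
image of $\pi_1(F)$ for some embedded closed oriented genus two surface
$F\subset M$ with $F\cdot F>0$, joined to the base point by some path.
\end{definition}

\noindent{\bf Example.} Let $a,b$ be simple closed curves on an oriented surface
that meet transversally in one point, and let $s,t$ be such a pair on a second
oriented surface. In the product of the surfaces, the tori $a\times s$ and
$b\times t$ have trivial normal bundles and meet transversally in one point,
which we take as base point. Orient the tori so that this intersection is
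positive, and smooth it by replacing two disks with an annulus inside a small
ball. The result is a genus two surface of self-intersection $2$. Its inclusion
is homotopic to the map that pinches it onto the union of the two tori, so the
image of its fundamental group is $\langle a,b,s,t\rangle$. In particular,
$\pi_1(T^4)$ is admissible in $T^4=T^2\times T^2$.

\begin{lemma}\label{move}
Let $H\subset G=\pi_1(M)$ be admissible and let $u,v\in G$. There is a manifold
$M'$ with $P(M')=P(M)+8$ whose fundamental group is the quotient of $G$ by the
relations
\begin{equation}\label{rel}
[u,v]=1,\qquad [u,h]=[v,h]=1\quad(h\in H).
\end{equation}
Moreover, $\pi_1(M')$ has an admissible subgroup $H'$ with
$\langle H',u,v\rangle=\langle H,u,v\rangle$.
\end{lemma}

\begin{proof}
Let $F$ be a surface carrying $H$, and move the base point onto $F$ along the
given path. Choose generators $a,b,c,d$ of $\pi_1(F)$ such that $a$ and $b$ are
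simple closed curves meeting transversally at the base point and nowhere else.

Blow up $F\cdot F$ points of $F$, so that $F$ has a neighborhood $F\times D^2$,
and let $E$ be the complement of the interior of this neighborhood. There is at
least one exceptional sphere, so the meridian of $F$ bounds a disk in $E$. Hence
$\pi_1(E)=G$. Let $T_0$ be a torus with an open disk removed, with standard curves
$s,t$, and put
$$N=E\cup_{F\times S^1}(F\times T_0).$$
Replacing $F\times D^2$ by $F\times T_0$ raises $\chi$ by $4$. It does not change
$\sigma$, since both pieces admit orientation reversing diffeomorphisms and so
have signature zero. Thus $P(N)=P(M)+4$. The meridian is glued to the curve
$\partial T_0=[s,t]$, so van Kampen's theorem gives
$$\pi_1(N)=\big\langle\, G,s,t\ \big|\ [s,t]=1,\ [s,h]=[t,h]=1\ (h\in H)\,\big\rangle .$$
The subgroup $H'=\langle a,b,s,t\rangle$ is abelian. By the Example, applied in
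$F\times T_0$, it is admissible.

Form $M'$ by two surgeries, away from the surface carrying $H'$, that impose
$$s=uc,\qquad t=vd.$$
Then $P(M')=P(M)+8$. Since $c$ and $d$ lie in the abelian group $H$, eliminating
$s$ and $t$ turns the relations of $\pi_1(N)$ into (\ref{rel}). Finally,
$H'=\langle a,b,uc,vd\rangle$ in $\pi_1(M')$, and so
$\langle H',u,v\rangle=\langle a,b,c,d,u,v\rangle=\langle H,u,v\rangle$.
\end{proof}

\begin{corollary}\label{iterate}
Let $(u_1,v_1),\dots,(u_k,v_k)$ be pairs of elements of $\pi_1(M)$, let $C$ be the
subgroup generated by their entries, and let $H=\zz^4$. There is a manifold $M'$
with $P(M')=P(M)+8k-2$ whose fundamental group is obtained from $\pi_1(M)*H$ by
killing commutators, and such that:
\begin{enumerate}
\item $[u_i,v_i]=1$ in $\pi_1(M')$ for all $i$;
\item in any quotient of $\pi_1(M')$ in which $C$ is abelian,
$\langle C,H\rangle$ is abelian.
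\end{enumerate}
\end{corollary}

\begin{proof}
Start with $M\#T^4$ and the admissible subgroup $H_0=H=\pi_1(T^4)$. For
$i=1,\dots,k$ apply Lemma~\ref{move} to $H_{i-1},u_i,v_i$, and call the new
admissible subgroup $H_i$. Only (2) needs comment. In the final group,
$u_i$ and $v_i$ centralize $H_{i-1}$, and
$$\langle C,H_{i-1}\rangle=\dots=\langle C,H_0\rangle\supset H.$$
If $C$ is abelian, then $u_i$ and $v_i$ also centralize $C$, and hence they
centralize $H$.
\end{proof}

\section{Bounds on $p(\zz^n)$}\label{secbound}

\begin{theorem}\label{main}
For every $n\ge1$, $p(\zz^n)\le\frac49n^2$.
\end{theorem}

The proof is an induction in steps of nine.

\subsection{Adding nine generators}

\begin{theorem}\label{step}
For every $n\ge0$, $p(\zz^{n+9})\le p(\zz^n)+8n+34$.
\end{theorem}

\begin{proof}
Choose $M$ with $\pi_1(M)=\zz^n$ and $P(M)=p(\zz^n)$. Put $m=\lceil n/2\rceil$ and
let $x_1,y_1,\dots,x_m,y_m$ generate $\zz^n$. Sum $M$ with $S^1\times S^3$, adding
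a generator $w$. Apply Corollary~\ref{iterate} to the $m+1$ pairs
$$(x_1,y_1w),\ \dots,\ (x_m,y_mw),\ (w,1),$$
and call the new copy of $\zz^4$ that it provides
$A=\langle a_1,a_2,a_3,a_4\rangle$. Apply the corollary again to the $m+3$ pairs
$$(x_1w,y_1),\ \dots,\ (x_mw,y_m),\ (w,1),\ (a_1,a_2),\ (a_3,a_4),$$
and call the new copy $B$. The resulting manifold $W$ has
\begin{align*}
P(W)&=P(M)-2+\big(8(m+1)-2\big)+\big(8(m+3)-2\big)\\
&=P(M)+16m+26\ \le\ P(M)+8n+34 .
\end{align*}

The group $\pi_1(W)$ is obtained from $\zz^n*\langle w\rangle*A*B$ by killing
commutators, so its abelianization is $\zz^{n+9}$. It remains to show that it is
abelian. By part (1) of the corollary, $[x_i,y_iw]=[x_iw,y_i]=1$. Since $x_i$ and
$y_i$ commute, $w$ commutes with both. Thus $\langle\zz^n,w\rangle$ is abelian.
This is the subgroup generated by the first list, so by part (2),
$\langle\zz^n,w,A\rangle$ is abelian. That is the subgroup generated by the second
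list, so by part (2) again, $\langle\zz^n,w,A,B\rangle=\pi_1(W)$ is abelian.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We have $\frac49(n+9)^2-\frac49n^2=8n+36$, so by Theorem~\ref{step} it suffices to
treat $1\le n\le9$. Starting from $S^4$, Theorem~\ref{step} gives
$p(\zz^9)\le2+34=\frac49\cdot9^2$. This already proves the bound for all positive
multiples of $9$, and with it the theorem of Kirk and Livingston.

For the other cases, $T^4$ gives $p(\zz^4)\le0$. Lemma~\ref{move}, applied to
$T^4\#(S^1\times S^3)\#(S^1\times S^3)$ with $H=\pi_1(T^4)$ and with $u,v$ the two
free generators, gives $p(\zz^6)\le4$. Summing with $S^1\times S^3$ and killing
$n$ commutators by surgery shows that $p(\zz^{n+1})\le p(\zz^n)+2n-2$. Starting
from $n=0,4,6$, we obtain
$$p(\zz^n)\le 0,\ 0,\ 2,\ 0,\ 6,\ 4,\ 14,\ 26\qquad\text{for } n=1,\dots,8,$$
and each of these numbers is at most $\frac49n^2$.\qed

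\section{Problems}\label{secprob}

\begin{enumerate}
\item Does $p(\zz^n)/n^2$ converge, and is it bounded away from zero for large
$n$? Theorem~\ref{main} does not decide the question, raised in
\cite[Section 7]{kl2}, of whether this ratio tends to zero.

\item The surface in the Example uses two of the four tori $a\times s$,
$b\times t$, $a\times t$, $b\times s$, and the second handle of $F$ supplies four
more. Can the unused tori be exploited to lower the constant $\frac49$?

\item The smooth and topological versions of $q(G)$ can differ~\cite{me}. Do the
two versions of $p(\zz^n)$ have the same growth?
\end{enumerate}

\end{document}
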